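\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\Bbbk}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Inv}{Inv}

\title[A short proof of exactness]{A short proof of exactness for representation categories of weak Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

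\begin{document}

\begin{abstract}
We give a short proof, and correct the statement, of Kolt's theorem that a suitably normal inclusion $A\subseteq B$ of connected weak Hopf algebras with cokernel $H$ yields an exact sequence $\Rep(H)\to\Rep(B)\to\Rep(A)$ of tensor categories. One operator identity shows that an $H$-module is the same thing as an extension to $B$ of the action of $A$ on a trivial module. For finite-dimensional $B$, we obtain the theorem without its purity hypothesis, together with its converse. For infinite-dimensional $B$, the normality hypothesis is vacuous and the theorem as stated fails, already for group algebras. In that case we prove it under the condition $JB\subseteq BJ$, where $J$ is the annihilator of the trivial $A$-module, and we show that this condition is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Brugui\`eres and Natale \cite{BN} defined exact sequences of tensor categories and showed that every strictly exact sequence of finite-dimensional Hopf algebras produces one. Kolt \cite{Kolt} recently considered sequences
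\[
A\overset{k}{\hookrightarrow}B\overset{\pi}{\longrightarrow}H,
\]
where $k$ is an inclusion of weak Hopf algebras and $H$ is a Hopf algebra, the cokernel of $k$. The map $\pi$ need not be multiplicative, but there is still an induced sequence
\begin{equation}\label{seq}
\Rep(H)\overset{\pi^*}{\longrightarrow}\Rep(B)\overset{k^*}{\longrightarrow}\Rep(A).
\end{equation}
The main theorem of that paper \cite[Theorem 4.14]{Kolt} asserts that \eqref{seq} is exact whenever $A$ and $B$ are connected, $k$ is Inv-normal and pure, and $B$ is finitely generated over $A$. These terms are recalled below. Our aim is a short, self-contained proof.

The statement needs a correction. It allows $B$ to be infinite-dimensional, and in that generality \emph{it is false}: Section \ref{sec:groups} gives a counterexample with group algebras. The reason is that, under the other hypotheses, Inv-normality reads $0=0$ for every infinite-dimensional $B$ (Proposition \ref{vacuous}). We prove the assertion in every case where Inv-normality is not vacuous, and we determine exactly when its conclusion holds in the remaining cases. Let $A$ be connected and let $J\subseteq A$ be the annihilator of the trivial module. Theorem \ref{main} says the following.
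\begin{enumerate}[(a)]
\item If $B$ is finite-dimensional, then \eqref{seq} is exact if and only if $k$ is Inv-normal.
\item If $B$ is finitely generated over $A$ and $k$ is pure, then \eqref{seq} is exact if and only if $JB\subseteq BJ$.
\end{enumerate}

The only earlier argument we know is that of \cite{Kolt}, and most of it goes into constructing the tensor functor $\pi^*$ and identifying its image. It develops restriction of scalars over relatively separable subalgebras, checks the tensor structure by a Sweedler calculation, proves fullness with bases, and uses Inv-normality to construct an action of $H$ on invariants. We replace these steps by one observation. Let $R$ be the trivial module and $V$ a vector space. A $B$-action on $R\otimes V$ extending the $A$-action on $R$ is determined by the operators
\[
v\longmapsto(\epsilon\otimes\id)\bigl(b\cdot(1\otimes v)\bigr),\qquad b\in B,
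\]
and the conditions on these operators are precisely the defining relations of $H$. The comultiplication of $H$, the tensor structure of $\pi^*$, and the equivalence $\Rep(H)\simeq\Ker k^*$ can all be read off from this. No normality assumption is involved.

No result of \cite{Kolt} is used in our proofs, but we take from it the definitions of $H$ and $\pi^*$, the verification of the antipode, the idea of testing normality inside free modules, and the dominance argument for pure inclusions. The observation above is a variant of the matrix reduction of Bergman and Cohn \cite{Bergman,Cohn}; see also \cite[Section 2]{BKR}. The condition $JB\subseteq BJ$ is a one-sided form of Rieffel's invariance of ideals \cite{Rieffel}. Its necessity is a concrete version of \cite[Proposition 2.5]{BN}, which tests normality on the object induced from the unit.

Section \ref{sec:prelim} collects the standard facts we need. Section \ref{sec:coker} describes the modules over the cokernel, and Section \ref{sec:exact} proves the main theorem. Section \ref{sec:examples}, on which the proof does not depend, explains what goes wrong in infinite dimension.

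\section{Preliminaries}\label{sec:prelim}

\subsection{Exact sequences}
We work over an arbitrary field $\bk$. Modules are left modules unless we say otherwise, and $\Rep(A)$ is the category of finite-dimensional $A$-modules. Tensor functors are $\bk$-linear, exact, faithful and strong monoidal. An object is \emph{trivial} if it is a direct sum of copies of the unit object.

Let $F:\cD\to\cE$ be a tensor functor. Its \emph{kernel} $\Ker F$ is the full subcategory of objects with trivial image. It is \emph{normal} if, for each $X\in\cD$, the largest trivial subobject of $F(X)$ is the image of a subobject of $X$. It is \emph{dominant} if each object of $\cE$ embeds in some $F(X)$. A sequence of tensor functors $\cC\to\cD\overset{F}{\to}\cE$ is \emph{exact} if $F$ is normal and dominant and the first functor is an equivalence onto $\Ker F$.

\subsection{Weak Hopf algebra identities}
We use the axioms of \cite[Definition 2.1]{BNS}, assuming neither finite dimension nor bijectivity of the antipode; see \cite[Section 1]{RWZ} for this setting. The following facts about a weak Hopf algebra $B$ are from \cite[Section 2]{BNS} and hold in any dimension.

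The comultiplication $\Delta(b)=b^{(1)}\otimes b^{(2)}$ is multiplicative. The antipode $S$ reverses products and coproducts and preserves $1$ and $\epsilon$. The maps $\epsilon_t(b)=b^{(1)}S(b^{(2)})$ and $\epsilon_s(b)=S(b^{(1)})b^{(2)}$ are idempotent and preserve $1$ and $\epsilon$. Their images $B_t$ and $B_s$ are finite-dimensional subalgebras, and $\Delta(1)\in B_s\otimes B_t$. Moreover,
\begin{gather}
\epsilon_t(b)=S(1^{(1)})\,\epsilon(1^{(2)}b),\qquad \epsilon_s(b)=1^{(1)}\epsilon(b1^{(2)}),\label{id1}\\
\epsilon_t|_{B_s}=S|_{B_s},\qquad \epsilon_s|_{B_t}=S|_{B_t},\qquad \epsilon(\epsilon_s(b)c)=\epsilon(bc),\label{id2}\\
\epsilon_s(b^{(1)})\otimes b^{(2)}=1^{(1)}\otimes b1^{(2)}.\label{id3}
\end{gather}
We set $e_t=S(1^{(1)})\otimes1^{(2)}$ and $e_s=1^{(1)}\otimes S(1^{(2)})$, and write $e=e^{(1)}\otimes e^{(2)}$ for either of them.

From now on, $k:A\hookrightarrow B$ is an inclusion of weak Hopf algebras, and we regard $A$ as a subalgebra of $B$. Since $\Delta(1)\in A\otimes A$, the idempotent maps in \eqref{id1} take values in $A$. Hence $A_s=B_s$ and $A_t=B_t$. We denote the latter algebra by $R$.

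\subsection{Trivial representations}
The monoidal product of two $B$-modules is $M\odot N=\Delta(1)(M\otimes N)$, on which $b$ acts by $\Delta(b)$. It is exact in each variable, and finite-dimensional modules have left duals \cite[Section 4]{NTV}, \cite[Section 1]{RWZ}. The unit object is $R$ with the action $b\cdot x=\epsilon_t(bx)$. In particular,
\[
x\cdot y=xy,\qquad \epsilon(b\cdot x)=\epsilon(bx)\qquad(x,y\in R,\ b\in B).
\]
The inverse of the unit constraint of $R$ is the isomorphism
\[
\delta:R\to R\odot R,\qquad \delta(x)=\Delta(1)\cdot(x\otimes1).
\]
Restriction $k^*$ is a tensor functor whose structure maps are identities.

We call $A$ \emph{connected} if the $A$-module $R$ is simple and $\End_A(R)=\bk$. In that case $B$ is connected too. Let $J$ be the annihilator of $R$ in $A$, and for an $A$-module $M$ put
\[
T(M)=\{m\in M\mid Jm=0\},\qquad
\Inv_A(M)=\{m\in M\mid am=\epsilon_t(a)m\text{ for all }a\in A\}.
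\]

\begin{lemma}\label{trivial}
If $A$ is connected, then $A/J\cong\End_\bk(R)$, and $T(M)=A\cdot\Inv_A(M)$ is the largest trivial submodule of $M$.
\end{lemma}
\begin{proof}
The density theorem gives $A/J\cong\End_\bk(R)$, so a module is trivial exactly when $J$ kills it. The module surjection $A\to R$, $a\mapsto a\cdot1=\epsilon_t(a)$, has kernel $\{a-\epsilon_t(a)\mid a\in A\}$. Hence $\Inv_A(M)=\{f(1)\mid f\in\Hom_A(R,M)\}$, and $A\cdot\Inv_A(M)$ is the sum of the images of all such $f$. This sum is $T(M)$.
\end{proof}

The next lemma is standard. It follows from \cite[Theorem 3.11]{BNS}, and we include the usual direct argument; compare \cite[Proposition 4.2.12]{EGNO}.

\begin{lemma}\label{embed}
If $B$ is connected and finite-dimensional, then each $M\in\Rep(B)$ embeds in $B^n$ for some $n$.
\end{lemma}
\begin{proof}
The coevaluation $R\to B\odot B^*$ is nonzero, hence injective. So $M\cong R\odot M$ embeds in $B\odot N$, where $N=B^*\odot M$. This module is projective, because $\Hom_B(B\odot N,-)\cong\Hom_B(B,-\odot N^*)$ is exact.
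\end{proof}

\section{The cokernel and relative restriction of scalars}\label{sec:coker}

\subsection{Modules over the cokernel}

\begin{definition}
A linear map $\phi$ from $B$ to a unital algebra is \emph{admissible} if
\[
\phi(a)=\epsilon(a)1,\qquad \phi(be^{(1)})\,\phi(e^{(2)}c)=\phi(bc)
\]
for all $a\in A$, $b,c\in B$ and $e\in\{e_t,e_s\}$. The \emph{cokernel} of $k$ is the universal admissible map $\pi:B\to H$. Thus $H$ is the tensor algebra of the vector space $B$ modulo these relations.
\end{definition}

This is the cokernel of \cite[Section 3.2]{Kolt}. By construction, $\pi(B)$ generates $H$, and an $H$-module is a vector space $V$ with an admissible map $\phi_V:B\to\End_\bk(V)$.

For any vector space $V$, let $A$ act on the first factor of $R\otimes V$, and define
\[
\iota:V\to R\otimes V,\quad v\mapsto1\otimes v,\qquad\qquad p=\epsilon\otimes\id:R\otimes V\to V.
\]
When an algebra element appears in a composite of linear maps, it stands for the operator by which it acts.

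\begin{lemma}\label{key}
For $e\in\{e_t,e_s\}$, we have $e^{(1)}\,\iota\,p\,e^{(2)}=\id_{R\otimes V}$.
\end{lemma}
\begin{proof}
We must show that $(e^{(1)}\cdot1)\,\epsilon(e^{(2)}x)=x$ for $x\in R$. For $e_t$ this is \eqref{id1}. For $e_s$ the left side is the same, since \eqref{id2} gives $y\cdot1=S(y)$ for $y\in B_s$ and $\epsilon(S(x')x)=\epsilon(x'x)$ for $x'\in R$.
\end{proof}

\begin{proposition}\label{dictionary}
The $B$-actions on $R\otimes V$ that extend the given $A$-action are in bijection with the admissible maps $\phi:B\to\End_\bk(V)$. The two directions are
\begin{align}
\phi(b)&=p\,b\,\iota,\label{down}\\
b\cdot(x\otimes v)&=S(1^{(1)})\otimes\phi(1^{(2)}bx)v.\label{up}
\end{align}
\end{proposition}
\begin{proof}
Given an action, define $\phi$ by \eqref{down}. Then $\phi(a)=\epsilon(a\cdot1)\id=\epsilon(a)\id$ for $a\in A$, and Lemma \ref{key} gives
\[
\phi(be^{(1)})\,\phi(e^{(2)}c)=p\,b\,(e^{(1)}\iota\,p\,e^{(2)})\,c\,\iota=\phi(bc).
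\]
Applying the same lemma, with $e=e_t$, to the vector $b\cdot(x\otimes v)=(bx)\cdot\iota(v)$ gives \eqref{up}.

Conversely, given an admissible $\phi$, use \eqref{up} as a definition. The relation for $e_t$ gives $b\cdot(c\cdot(x\otimes v))=(bc)\cdot(x\otimes v)$. By \eqref{id1}, an element $a\in A$ sends $x\otimes v$ to $\epsilon_t(ax)\otimes v$. So we have a unital action extending that of $A$. Finally, $p\,b\,\iota=\epsilon(S(1^{(1)}))\,\phi(1^{(2)}b)=\phi(b)$.
\end{proof}

For an $H$-module $V$, let $\pi^*V$ be $R\otimes V$ with the action corresponding to $\phi_V$. For an $H$-linear map $f$, let $\pi^*f=\id_R\otimes f$, which is $B$-linear by \eqref{up}. This functor is linear, exact and faithful. It is the relative restriction of scalars of \cite{Kolt}, which is defined by the same formula \eqref{up}.

\subsection{The tensor structure}

\begin{theorem}\label{tensor}
The algebra $H$ has a unique Hopf algebra structure for which $\pi$ preserves the comultiplication, counit and antipode. Moreover, $\pi^*:\Rep(H)\to\Rep(B)$ is a tensor functor.
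\end{theorem}
\begin{proof}
Let $V$ and $W$ be $H$-modules of any dimension. The element $\Delta(1)\in A\otimes A$ acts on $\pi^*V\otimes\pi^*W$ through the two factors $R$ alone. After reordering factors, we therefore have an $A$-linear isomorphism
\[
\tau=\delta\otimes\id:R\otimes V\otimes W\longrightarrow(R\odot R)\otimes V\otimes W=\pi^*V\odot\pi^*W.
\]
The formula for $\delta$ gives $\tau\iota=\Delta(1)(\iota\otimes\iota)$ and $(p\otimes p)\tau=p$. If we transport the $B$-action along $\tau$, then the corresponding admissible map \eqref{down} is
\begin{equation}\label{conv}
b\longmapsto p\,\tau^{-1}b\,\tau\,\iota=(p\otimes p)\,\Delta(b)\,(\iota\otimes\iota)=\phi_V(b^{(1)})\otimes\phi_W(b^{(2)}).
\end{equation}
Taking $V=W=H$ shows that $(\pi\otimes\pi)\Delta:B\to H\otimes H$ is admissible. Likewise $\epsilon:B\to\bk$ is admissible, since it corresponds to the $B$-module $R=R\otimes\bk$. These maps induce algebra homomorphisms $H\to H\otimes H$ and $H\to\bk$. The coalgebra axioms hold on the generating set $\pi(B)$, so $H$ is a bialgebra.

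We now have $\pi^*\bk=R$, and \eqref{conv} says that $\tau:\pi^*(V\otimes W)\to\pi^*V\odot\pi^*W$ is $B$-linear. It is natural in $V$ and $W$. As $\tau=\delta\otimes\id$, its coherence axioms reduce to those of the unit constraint of $R$. Hence $\pi^*$ is a tensor functor.

It remains to find the antipode. The map $b\otimes c\mapsto S(c)\otimes S(b)$ fixes $\Delta(1)$ and therefore exchanges $e_t$ and $e_s$. So $\pi S:B\to H^{\mathrm{op}}$ is admissible and induces an algebra homomorphism $H\to H^{\mathrm{op}}$. It suffices to check the antipode axioms on generators, where the relations for $e_s$ and $e_t$ give
\begin{align*}
\pi(b^{(1)})\,\pi(S(b^{(2)}))&=\pi(b^{(1)}1^{(1)})\,\pi(S(1^{(2)})S(b^{(2)}))=\pi(\epsilon_t(b))=\epsilon(b)1,\\
\pi(S(b^{(1)}))\,\pi(b^{(2)})&=\pi(S(b^{(1)})S(1^{(1)}))\,\pi(1^{(2)}b^{(2)})=\pi(\epsilon_s(b))=\epsilon(b)1.
\end{align*}
Uniqueness holds because $\pi(B)$ generates $H$.
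\end{proof}

We also recover the surjectivity of $\pi$, proved in \cite[Proposition 3.7]{Kolt}.

\begin{corollary}
If $A$ is connected, then $\pi$ is surjective.
\end{corollary}
\begin{proof}
By Lemma \ref{trivial}, some $z\in A$ acts on $R$ as $x\mapsto\epsilon(x)1$, and so acts on $R\otimes H$ as $\iota p$. Then \eqref{down} gives $\pi(b)\pi(c)=\pi(bzc)$. Thus $\pi(B)$, which contains $\pi(A)=\bk1$, is a subalgebra.
\end{proof}

\section{Exactness of the induced sequence}\label{sec:exact}

In this section $A$ is connected. Finite generation of $B$ over $A$ always refers to the right $A$-module structure.

\subsection{Normality}

\begin{definition}[\cite{Kolt}]
The inclusion $k$ is \emph{Inv-normal} if $B\cdot\Inv_A(B)=A\cdot\Inv_A(B)$, where $B$ carries the left regular action.
\end{definition}

By Lemma \ref{trivial}, $k$ is Inv-normal exactly when $T(B)$ is a left ideal of $B$, and $k^*$ is normal exactly when $T(M)$ is a $B$-submodule for every $M\in\Rep(B)$.

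\begin{theorem}\label{normal}
The following implications hold.
\begin{enumerate}[(a)]
\item If $B$ is finite-dimensional and $k$ is Inv-normal, then $k^*$ is normal.
\item If $JB\subseteq BJ$, then $T(M)$ is a $B$-submodule of every $B$-module $M$. In particular, $k$ is Inv-normal and $k^*$ is normal.
\item If $B$ is finitely generated over $A$ and $k^*$ is normal, then $JB\subseteq BJ$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a): Embed $M$ in $B^n$ by Lemma \ref{embed}. Then $T(M)=M\cap T(B)^n$ is a $B$-submodule.

(b): If $Jm=0$, then $JBm\subseteq BJm=0$.

(c): The module $Q=B/BJ\cong B\otimes_A(A/J)$ is finite-dimensional. The $B$-submodule $T(Q)$ contains the class of $1$, so it is all of $Q$. That is, $JB\subseteq BJ$.
\end{proof}

\subsection{The kernel}

\begin{theorem}\label{kernel}
The functor $\pi^*$ is an equivalence from $\Rep(H)$ onto $\Ker k^*$.
\end{theorem}
\begin{proof}
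A module $M\in\Rep(B)$ lies in $\Ker k^*$ exactly when it is isomorphic over $A$ to $R\otimes V$ for some finite-dimensional $V$. By Proposition \ref{dictionary}, these are the modules isomorphic to some $\pi^*V$. We know that $\pi^*$ is faithful, so only fullness remains. Since $\End_A(R)=\bk$, any $B$-linear map $\pi^*V\to\pi^*W$ has the form $\id_R\otimes f$ with $f$ linear. By \eqref{down},
\[
f\,\phi_V(b)=p\,(\id_R\otimes f)\,b\,\iota=p\,b\,(\id_R\otimes f)\,\iota=\phi_W(b)\,f,
\]
so $f$ is $H$-linear.
\end{proof}

\subsection{Dominance}
We call $k$ \emph{pure} if the map $M\to B\otimes_AM$, $m\mapsto1\otimes m$, is injective for every $M\in\Rep(A)$.

\begin{proposition}\label{dominant}
If $B$ is finite-dimensional, or if $k$ is pure and $B$ is finitely generated over $A$, then $k^*$ is dominant.
\end{proposition}
\begin{proof}
Let $M\in\Rep(A)$. In the first case, Lemma \ref{embed} applied to $A$ embeds $M$ in $A^n\subseteq B^n$. In the second, $M$ embeds in the finite-dimensional $B$-module $B\otimes_AM$.
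\end{proof}

We can now assemble the main result.

\begin{theorem}\label{main}
Let $k:A\hookrightarrow B$ be an inclusion of weak Hopf algebras with $A$ connected, let $\pi:B\to H$ be its cokernel, and let $J$ be the annihilator of the trivial $A$-module. Consider the sequence of tensor functors
\[
\Rep(H)\overset{\pi^*}{\longrightarrow}\Rep(B)\overset{k^*}{\longrightarrow}\Rep(A).
\]
\begin{enumerate}[(a)]
\item If $B$ is finite-dimensional, the sequence is exact if and only if $k$ is Inv-normal.
\item If $B$ is finitely generated over $A$ and $k$ is pure, the sequence is exact if and only if $JB\subseteq BJ$.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases, Theorems \ref{tensor} and \ref{kernel} and Proposition \ref{dominant} show that exactness is equivalent to normality of $k^*$. Now apply Theorem \ref{normal}.
\end{proof}

\section{Infinite-dimensional examples}\label{sec:examples}

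\subsection{Group algebras}\label{sec:groups}
Let $\Gamma=S_3\times\bZ$ and $\Gamma_0=\langle(1\,2)\rangle\times\bZ$, and take $A=\bk[\Gamma_0]\subseteq B=\bk[\Gamma]$. These are Hopf algebras, so they are connected. On either side, $B$ is a free $A$-module of rank three with a basis containing $1$, so $k$ is pure. The support of an element of $\Inv_A(B)$ is finite and stable under translation by $\bZ$. Hence $\Inv_A(B)=0$, and $k$ is Inv-normal. The normal closure of $\Gamma_0$ is $\Gamma$, so the cokernel is $\epsilon:B\to\bk$. All hypotheses of \cite[Theorem 4.14]{Kolt} therefore hold.

Let $M$ be the permutation module of $S_3$ with basis $v_1,v_2,v_3$, and let $\bZ$ act trivially. Then $T(M)$ is spanned by $v_1+v_2$ and $v_3$. It is a proper subspace containing the generator $v_3$, so it is not a $B$-submodule. Thus $k^*$ is not normal and \eqref{seq} is not exact, over any field.

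The step that fails in \cite[Theorem 4.6]{Kolt} is the reduction to submodules of free modules, for which a lemma on finite tensor categories \cite[Lemma 3.3]{EG} is invoked. Here a free $B$-module is torsion-free over $\bk[\bZ]$, so it has no nonzero finite-dimensional submodule.

\subsection{General inclusions}
The vanishing of $\Inv_A(B)$ in this example is a general phenomenon. The proof adapts Sweedler's theorem \cite{Sweedler} that a Hopf algebra with a nonzero finite-dimensional one-sided ideal is finite-dimensional.

\begin{proposition}\label{vacuous}
Suppose that $A$ is connected and that $B$ is infinite-dimensional and finitely generated over $A$. Then $\Inv_A(B)=0$. In particular, $k$ is automatically Inv-normal.
\end{proposition}
\begin{proof}
Let $I$ be the sum of all finite-dimensional left ideals of $B$. It is a two-sided ideal, and $1\notin I$. If $m\in\Inv_A(B)$, then $Bm$ is a quotient of the finite-dimensional module $B/BJ$, so $m\in I$. We show that $I=0$.

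Let $L$ be a finite-dimensional left ideal, and let $U$ be the smallest subspace with $\Delta(L)\subseteq B\otimes U$. It is finite-dimensional. For $u\in L$ and $b\in B$, equation \eqref{id3} gives
\[
u^{(1)}\otimes bu^{(2)}=(S(b^{(1)})\otimes1)\,\Delta(b^{(2)}u)\in B\otimes U,
\]
so $U$ is a left ideal. Hence $\Delta(I)\subseteq B\otimes I$.

Suppose $I\neq0$. The counit axiom then gives $\epsilon(I)\neq0$, so $I$ does not annihilate $R$. By Lemma \ref{trivial}, the image of $I$ in the simple algebra $\End_\bk(R)$ is a nonzero ideal, so some $u\in I$ acts on $R$ as the identity. Now \eqref{id1} yields
\[
1=1^{(1)}\epsilon(u\cdot1^{(2)})=\epsilon_s(u)=S(u^{(1)})u^{(2)}\in I,
\]
a contradiction.
\end{proof}

\begin{remark}
Let $A$ be connected and put $A_t^+=A\cap\ker\epsilon_t$. The sufficient condition for Inv-normality in \cite[Theorem 4.1]{Kolt} asks for a subspace $V\subseteq B$ with $B=AV$ and $A_t^+V\subseteq BA_t^+$. This is equivalent to $JB\subseteq BJ$.

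Indeed, such a $V$ preserves $\Inv_A(M)$ for every $B$-module $M$. So $T(M)=A\cdot\Inv_A(M)$ is a $B$-submodule, and taking $M=B/BJ$ gives $JB\subseteq BJ$. Conversely, suppose $JB\subseteq BJ$. The module $Q=B/BA_t^+$ is generated by an element of $\Inv_A(Q)$, so $Q=T(Q)=A\cdot\Inv_A(Q)$ by Theorem \ref{normal}(b). We may then take for $V$ the preimage of $\Inv_A(Q)$ in $B$.

The examples in \cite[Section 5]{Kolt} are all treated by means of this sufficient condition, so the counterexample above does not affect them. We also obtain an answer, for connected $A$, to the question raised before \cite[Theorem 4.1]{Kolt}: the condition is equivalent to Inv-normality when $B$ is finite-dimensional, and is strictly stronger in general.
\end{remark}

\end{document}
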